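\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\RN}{\mathbb R^N}
\newcommand{\ve}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\hk}{\mathsf p}
\newcommand{\wt}{\widetilde}

\begin{document}
\title{\textbf{Symmetrization for nonlinear fractional elliptic and parabolic equations: the admissible nonlinearities and an isoperimetric application}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the nonlinearities $A$ for which Schwarz symmetrization yields comparison results for $\partial_tu+(-\Delta)^{\sigma/2}A(u)=f$ and its elliptic counterpart, on bounded domains with the restricted fractional Laplacian and in $\RN$. Parabolic comparison of concentrations holds if and only if $A$ is linear, and the same is true for the comparison of sup norms. This answers a question of Sire, V\'azquez and Volzone, and shows that a published theorem for concave $A$ in $\RN$ is incorrect. Two weaker comparisons do hold. The time integrals of $A(u)$ are ordered exactly when $A$ is convex, and on bounded domains the total masses are ordered exactly when $A$ is concave. As applications, the ball maximizes the extinction time of fractional fast diffusion, and the Barenblatt solution gives the best constant in the smoothing effect for $A(u)=u^m$ if and only if $m\le1$.
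\end{abstract}

\section{Introduction}

This paper studies how far Schwarz symmetrization applies to the equation
\begin{equation}\label{main}
\partial_tu+(-\Delta)^{\sigma/2}A(u)=f,\qquad 0<\sigma<2,
\end{equation}
and to the elliptic equation obtained from it by implicit time discretization. Sire, V\'azquez and Volzone \cite{SVV} proved a comparison theorem for \eqref{main} on bounded domains when $A$ is linear, and asked what is true for other $A$. We answer with necessary and sufficient conditions. We first recall the background.

\medskip
\noindent{\sc The operator.} For $N\ge1$ we write
\[
Lw(x)=(-\Delta)^{\sigma/2}w(x)=\mathrm{P.V.}\int_{\RN}K(x-y)\,(w(x)-w(y))\,dy,\qquad K(x)=\frac{c_{N,\sigma}}{|x|^{N+\sigma}}.
\]
On a bounded open set $\Omega$, the operator acts on functions that vanish outside $\Omega$. This is the restricted fractional Laplacian.

\medskip
\noindent{\sc Symmetrization.} Since Talenti's work \cite{Ta}, a standard way to obtain sharp estimates has been to compare a solution $u$ in $\Omega$ with the solution $v$ of a problem with rearranged data, posed in the ball $\Omega^\#$ of the same volume. For parabolic equations the comparison takes an integral form, going back to Bandle \cite{Ba}:
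\begin{equation}\label{conc}
\int_Eu(x,t)\,dx\le\int_{E^\#}v(x,t)\,dx\qquad\text{for all sets $E$ of finite measure.}
\end{equation}
This is the comparison of concentrations, written $u(t)\prec v(t)$. It implies $\|u(t)\|_p\le\|v(t)\|_p$ for $1\le p\le\infty$. For $\sigma=2$, V\'azquez \cite{V82} proved \eqref{conc} for every monotone $A$, by iterating an elliptic comparison along the Crandall--Liggett scheme.

\medskip
\noindent{\sc Equations with fractional operators.} The linear elliptic case was first treated by di Blasio and Volzone \cite{dBV}. V\'azquez and Volzone \cite{VV1} obtained \eqref{conc} in $\RN$ for linear $A$, and showed that it fails for $A(u)=u^m$, $m>1$. They also stated that it holds for every concave $A$. That statement is the basis of the optimal estimates in \cite{VV2}, and it is still in use \cite{BPQ}.

For the restricted operator, \cite{SVV} proves an elliptic comparison when $B=A^{-1}$ is concave, proves \eqref{conc} when $A$ is linear, and deduces the Faber--Krahn inequality. Direct arguments based on Riesz's inequality were later developed by Ferone and Volzone \cite{FV}. They were extended to linear elliptic and parabolic problems with general kernels by Galiano \cite{Ga} and by Ferone, Piscitelli and Volzone \cite{FPV}. As far as we know, the nonlinear questions raised in Sections 5 and 8 of \cite{SVV} have remained open.

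\section{Outline of results}

A \emph{nonlinearity} is a continuous, strictly increasing function $A:[0,\infty)\to[0,\infty)$ with $A(0)=0$. All data are nonnegative. The set $\Omega$ is bounded and open, or is $\RN$. No regularity of $A$ or $\partial\Omega$ is required.

\medskip
\noindent{\sc Elliptic and parabolic equations.} Let $u$ solve either $u+hLA(u)=f$ or \eqref{main}, and let $v$ solve the symmetrized problem. The table gives the necessary and sufficient condition on $A$ for each comparison to hold for all data.
\begin{center}
\begin{tabular}{l|c|c}
Comparison & Elliptic & Parabolic\\ \hline
$u\prec v$ & linear & linear\\
$\|u\|_\infty\le\|v\|_\infty$ & convex & linear\\
$A(u)\prec A(v)$, resp.\ $\int_0^tA(u)\prec\int_0^tA(v)$ & convex & convex\\
$\int u\le\int v$ \ ($\Omega$ bounded) & concave & concave
\end{tabular}
\end{center}
Sufficiency in the linear entries and in the convex elliptic entries is due to \cite{SVV,VV1}. The other positive results are Theorems \ref{thm.ell} and \ref{thm.par}. They give more than the table shows. The mass may be weighted by any rearranged superharmonic function. Moreover, $A$ may be arbitrary if the symmetrized problem is posed with a convex majorant or a concave minorant of $A$. Necessity is Theorem \ref{thm.nec}. It shows in particular that the concave case of the whole-space theorem of \cite{VV1} is false; see Remark \ref{rem.VV}.

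\medskip
\noindent{\sc Applications.} Corollary \ref{cor.ext} is an isoperimetric inequality for the extinction time. Theorem \ref{thm.bar} concerns $A(u)=u^m$ in $\RN$. For $m<1$ it proves, without using \eqref{conc}, that the Barenblatt solution is the most concentrated solution with a given mass. Hence the best constants announced in \cite[Theorems 4.1 and 4.2]{VV2} are correct. For $m>1$ it proves that the Barenblatt solution is not extremal in any $L^p$ with $p>1$.

\medskip
\noindent{\sc Method and notation.} We approximate both equations by an explicit scheme of the type introduced by Berger, Brezis and Rogers \cite{BBR}. The main observation is that the dual of the linearized scheme preserves suitable classes of radially nonincreasing test functions.

Functions are extended by zero outside their domain, and $\la f,g\ra=\int fg$. A function is \emph{rearranged} if it is nonnegative, radial and nonincreasing in $|x|$. We write $f^\#$ for the spherical decreasing rearrangement of $f$, and $\hk_s$ for the kernel of $e^{-sL}$ in $\RN$. The appendices collect the facts on rearrangements that we use, together with two linear lemmas.

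\section{The elliptic and parabolic problems}

We consider, with $u=0$ outside $\Omega$,
\begin{align}
u+hLA(u)&=f\quad\text{in }\Omega,\qquad h>0,\label{E}\\
\partial_tu+LA(u)&=f\quad\text{in }\Omega\times(0,T),\qquad u(0)=u_0.\label{P}
\end{align}
In terms of the unknown $A(u)$ and the function $B=A^{-1}$, \eqref{E} is the elliptic equation of \cite{SVV}.

\subsection{Existence and basic properties}

Let $\Omega$ be bounded. Then $L$ is the self-adjoint operator in $L^2(\Omega)$ associated with the form
\[
\mathcal E(w,\phi)=\frac12\iint K(x-y)(w(x)-w(y))(\phi(x)-\phi(y))\,dx\,dy
\]
on the functions of $H^{\sigma/2}(\RN)$ that vanish outside $\Omega$. Its inverse $G$ is compact. The resolvent $P=P_\ve=(I+\ve L)^{-1}$ is symmetric, preserves positivity, and satisfies $P1\le1$. The corresponding operators on $\Omega^\#$ are denoted by $\wt G$ and $\wt P$.

We use the following standard facts \cite{BS,CL,CP,BV}. For integrable data, \eqref{E} has a unique solution, and \eqref{P} has a unique mild solution in $C([0,T];L^1(\Omega))$. The solution maps preserve order, are $L^1$ contractions, and increase with $\Omega$. The comparison principle also applies when the larger solution equals a positive constant outside $\Omega$. One has $\|u\|_p\le\|f\|_p$ for \eqref{E}, and $\|u(t)\|_p$ is nonincreasing for \eqref{P} with $f=0$. Bounded data give bounded solutions, which satisfy respectively
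\begin{equation}\label{dual}
Gu+hA(u)=Gf,\qquad\qquad \partial_tGu+A(u)=Gf .
\end{equation}

For $\Omega=\RN$, the solution is the increasing limit of the solutions in the balls $B_R$ as $R\to\infty$. If $f=0$ and $u_0\in L^1\cap L^\infty$, it is the unique bounded integrable distributional solution \cite{dTEJ}. It therefore agrees with the solutions used in \cite{PQRV,VV1}.

\begin{lemma}\label{lem.stab}
Let $\Omega$ and the data be bounded, and let $u_n\ge0$ be uniformly bounded.

\noindent{\rm(i)} Suppose $\partial_tGu_n+A(u_n)=Gf+r_n$, with $r_n\to0$ in $L^2(\Omega\times(0,T))$ and $u_n(0)\rightharpoonup u_0$ in $L^2(\Omega)$. Then $u_n$ converges to the solution $u$ of \eqref{P} in $L^1(\Omega\times(0,T))$, and $u_n(t)\rightharpoonup u(t)$ for every $t$.

\noindent{\rm(ii)} Suppose $Gu_n+hA(u_n)=Gf_n+r_n$, with $r_n\to0$ and $f_n\rightharpoonup f$ in $L^2(\Omega)$. Then $u_n$ converges in $L^1(\Omega)$ to the solution of \eqref{E}.
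\end{lemma}

\begin{proof}
Put $y=u_n-u$. In case (i), expansion in eigenfunctions of $G$ gives
\[
\tfrac12\la Gy(t),y(t)\ra+\int_0^t\la A(u_n)-A(u),y\ra=\tfrac12\la Gy(0),y(0)\ra+\int_0^t\la r_n,y\ra .
\]
The right side tends to zero because $G$ is compact. Both terms on the left are nonnegative. The first gives the weak convergence at time $t$. The second gives convergence in measure, since $A$ is continuous and strictly increasing. In case (ii) we use in the same way the identity
\[
\la Gy,y\ra+h\la A(u_n)-A(u),y\ra=\la G(f_n-f)+r_n,y\ra.\qedhere
\]
\end{proof}

\subsection{Approximation by an explicit scheme}\label{sec.scheme}

Let $\Omega$ and the data be bounded. Let $A_\ve$ be the piecewise linear interpolant of $A$ at the points $0,\ve,2\ve,\dots$. Interpolation preserves convexity, concavity and inequalities between nonlinearities. Let $u^\ve$ solve \eqref{E} or \eqref{P} with $LA(u)$ replaced by $\ve^{-1}(I-P)A_\ve(u)$.

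We construct $u^\ve$ as follows. Fix $M$ large in terms of $T$ and the sup norms of the data. Take $\theta>0$ so small that $\theta A_\ve'\le1$ on $[0,M+1]$. On functions with values in $[0,M]$, the map
\[
\mathcal Tu=\big(u-\theta A_\ve(u)\big)+\theta PA_\ve(u)
\]
preserves order, is an $L^1$ contraction, and satisfies $0\le\mathcal Tu\le\|u\|_\infty$. Consider the iteration
\begin{equation}\label{scheme}
u_{k+1}=\rho\,\mathcal Tu_k+f_k,\qquad 0<\rho\le1 .
\end{equation}
For \eqref{E}, take $\rho=h/(h+\ve\theta)$, $f_k=(1-\rho)f$, and start from $0$. The iterates converge in $L^1$ to the fixed point, which is $u^\ve$. For \eqref{P}, take $\rho=1$ and $f_k=\int_{k\ve\theta}^{(k+1)\ve\theta}f\,dt$. This is Euler's method with step $\ve\theta$ for a Lipschitz differential equation in $L^2$, so it converges to $u^\ve$ as $\theta\to0$. In both cases all values stay in $[0,M]$.

\begin{lemma}\label{lem.approx}
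As $\ve\to0$, $u^\ve$ converges to $u$ in the senses of Lemma \ref{lem.stab}.
\end{lemma}

\begin{proof}
Let $w=A_\ve(u^\ve)$. Since $\ve^{-1}G(I-P)=P$, the function $u^\ve$ satisfies \eqref{dual} with $Pw$ in place of $A(u)$. Testing its equation with $w$ bounds $\la(I-P)w,w\ra$ by $C\ve$, after integration in time in the parabolic case. As $0\le I-P\le I$ in the operator sense, $(I-P)w\to0$ in $L^2$. Hence $A(u^\ve)-Pw\to0$ in $L^2$, and Lemma \ref{lem.stab} applies.
\end{proof}

\section{Comparison results for the elliptic problem}

We compare $u$ with the solution $v$ of a problem in $\Omega^\#$ with rearranged data and a nonlinearity $\wt A$, which may differ from $A$.

\subsection{Comparison for the scheme}

The following result contains the main step for both equations. We write $A,\wt A$ for the interpolants $A_\ve,\wt A_\ve$, and choose $M$ and $\theta$ to suit both problems.

\begin{proposition}\label{prop.scheme}
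Let $\Omega$ be bounded and let $u_k$ satisfy \eqref{scheme}. Let $v_k$ satisfy the same scheme in $\Omega^\#$, with $\wt A$, $\wt P$ and sources $g_k$. Assume that $v_0$ and $g_k$ are rearranged, $u_0\prec v_0$ and $f_k\prec g_k$. Then each $v_k$ is rearranged, and the following hold for every $n$.

\noindent{\rm(a)} If $\wt A$ is convex and $A\le\wt A$, then $\sum_{k<n}A(u_k^\#)\prec\sum_{k<n}\wt A(v_k)$.

\noindent{\rm(b)} If $\wt A$ is concave and $A\ge\wt A$, then $\la u_n^\#,\phi\ra\le\la v_n,\phi\ra$ for every bounded rearranged $\phi$ with $\wt P\phi\le\phi$.
\end{proposition}

\begin{proof}
The functions $s-\theta A(s)$ and $s-\theta\wt A(s)$ are nondecreasing. By the linear comparison of Lemma \ref{lem.lin}, $v_k$ is therefore rearranged, and
\[
u_{k+1}\prec\rho\big(u_k^\#-\theta A(u_k^\#)+\theta\wt PA(u_k^\#)\big)+g_k .
\]
Put $z_k=u_k^\#-v_k$ and $d_k=\theta\big(A(u_k^\#)-\wt A(v_k)\big)$. For every bounded rearranged $\phi$ we obtain
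\begin{equation}\label{step}
\la z_{k+1},\phi\ra\le\rho\la z_k,\phi\ra-\rho\la d_k,\phi-\wt P\phi\ra .
\end{equation}
Using right derivatives, set
\[
a_k=\theta\int_0^1\wt A'\big(su_k^\#+(1-s)v_k\big)\,ds\in[0,1].
\]
In case (a), $a_k$ is rearranged and $d_k\le a_kz_k$. In case (b), $1-a_k$ is rearranged and $d_k\ge a_kz_k$. We shall use this elementary fact:
\begin{equation}\label{mix}
\begin{gathered}
\text{if $\phi\ge\chi$ and $\vartheta\le1$ are all rearranged,}\\
\text{then so is $\vartheta\phi+(1-\vartheta)\chi$.}
\end{gathered}
\end{equation}
Indeed, the expression is nondecreasing in each of $\phi$, $\chi$ and $\vartheta$.

(a) Fix a bounded rearranged $\psi$. Starting from $\phi_n=0$, define backwards
\[
\phi_k=\rho\big[(1-a_k)\phi_{k+1}+a_k(\psi+\wt P\phi_{k+1})\big].
\]
We claim that $\phi_k$ is rearranged and $\phi_k\le\psi+\wt P\phi_k$. If this holds for $k+1$, then $\phi_k$ is rearranged by \eqref{mix}. Also $\rho\phi_{k+1}\le\phi_k$, so that
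\[
\phi_k\le\rho(\psi+\wt P\phi_{k+1})\le\psi+\wt P\phi_k .
\]
This proves the claim. Now \eqref{step} and $d_k\le a_kz_k$ give
\[
\la z_{k+1},\phi_{k+1}\ra+\rho\la d_k,\psi\ra
\le\rho\la z_k,\phi_{k+1}\ra+\rho\la d_k,\psi+\wt P\phi_{k+1}-\phi_{k+1}\ra\le\la z_k,\phi_k\ra .
\]
Summing, we find $\rho\sum_{k<n}\la d_k,\psi\ra\le\la z_0,\phi_0\ra\le0$, which is (a).

(b) Starting from $\phi_n=\phi$, define
\[
\phi_k=\rho\big[(1-a_k)\phi_{k+1}+a_k\wt P\phi_{k+1}\big].
\]
Suppose that $\phi_{k+1}$ is rearranged and $\wt P\phi_{k+1}\le\phi_{k+1}$. Then $\phi_k$ is rearranged by \eqref{mix}, and $\rho\wt P\phi_{k+1}\le\phi_k\le\rho\phi_{k+1}$. Hence $\wt P\phi_k\le\phi_k$, and both properties hold for all $k$. By \eqref{step} and $d_k\ge a_kz_k$, we have $\la z_{k+1},\phi_{k+1}\ra\le\la z_k,\phi_k\ra$. Therefore $\la z_n,\phi\ra\le\la z_0,\phi_0\ra\le0$.
\end{proof}

\subsection{The elliptic theorem}

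Let $\mathcal S$ be the set of bounded rearranged functions $\phi$ on $\Omega^\#$ that are superharmonic, in the sense that $\wt P_\ve\phi\le\phi$ for all $\ve>0$. It contains the constant $1$. If $\Omega$ is bounded, it also contains $\wt G\psi$ for every bounded rearranged $\psi$, because $\wt G=\ve\sum_{j\ge1}\wt P^j$.

\begin{theorem}\label{thm.ell}
Let $f\in L^1(\Omega)$, and let $g\in L^1(\Omega^\#)$ be rearranged with $f\prec g$. Let $u$ solve \eqref{E}, and let $v$ solve $v+hL\wt A(v)=g$ in $\Omega^\#$. Then $v$ is rearranged, and:

\noindent{\rm(a)} if $\wt A$ is convex and $A\le\wt A$, then $A(u)\prec\wt A(v)$;

\noindent{\rm(b)} if $\wt A$ is concave and $A\ge\wt A$, then $\la u^\#,\phi\ra\le\la v,\phi\ra$ for all $\phi\in\mathcal S$.
\end{theorem}

For smooth $A=\wt A$, part (a) is \cite[Theorem 4.1]{SVV}.

\begin{proof}
Assume first that $\Omega$ and the data are bounded. Apply Proposition \ref{prop.scheme} to the elliptic scheme and let $n\to\infty$, after dividing by $n$ in case (a). Then let $\ve\to0$ using Lemma \ref{lem.approx}.

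For integrable data, let $g_j=\min(g,j)$ and $f_j=\min(f,\ell_j)$. Here $\ell_j$ is the largest $\ell\in[0,j]$ such that $\int(f-\ell)_+\ge\int(g-j)_+$, and $\ell_j=0$ if there is none. For $\lambda<\ell_j$,
\[
\int(f_j-\lambda)_+=\int(f-\lambda)_+-\int(f-\ell_j)_+\le\int(g_j-\lambda)_+ .
\]
Thus $f_j\prec g_j$. Since $f_j\uparrow f$ and $g_j\uparrow g$, monotone convergence gives the result.

For $\Omega=\RN$, note that $f1_{B_R}\prec g1_{B_R}$. The restriction to $B_R$ of a function of $\mathcal S$ belongs to the corresponding class in $B_R$, because the resolvent increases with the domain. It remains to let $R\to\infty$.
\end{proof}

\section{Symmetrization for the parabolic problem}

\subsection{The comparison theorem}

\begin{theorem}\label{thm.par}
Let $u$ solve \eqref{P} with integrable data. Let $v$ solve $\partial_tv+L\wt A(v)=g$ in $\Omega^\#$, $v(0)=v_0$, with integrable data that are rearranged in $x$. Assume that $u_0\prec v_0$ and $f(t)\prec g(t)$ for a.e.\ $t$. Then $v(t)$ is rearranged, and the following hold for every $t$.

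\noindent{\rm(a)} If $\wt A$ is convex and $A\le\wt A$, then
\[
\int_0^tA(u^\#(s))\,ds\prec\int_0^t\wt A(v(s))\,ds .
\]

\noindent{\rm(b)} If $\wt A$ is concave and $A\ge\wt A$, then
\[
\la u^\#(t),\phi\ra\le\la v(t),\phi\ra\qquad\text{for all }\phi\in\mathcal S .
\]
In particular, $\|u(t)\|_1\le\|v(t)\|_1$.
\end{theorem}

\begin{proof}
For bounded $\Omega$ and bounded data, apply Proposition \ref{prop.scheme} to the parabolic scheme. Let $\theta\to0$ and then $\ve\to0$. In the second limit, (a) follows from convergence in $L^1(\Omega\times(0,T))$. Part (b) follows from weak convergence at time $t$, since $u\mapsto\la u^\#,\phi\ra$ is weakly lower semicontinuous. The general case follows as in Theorem \ref{thm.ell}, with the sources truncated at each fixed time.
\end{proof}

When $\Omega$ and the data are bounded, we may take $\phi=\wt G\psi$ in (b). Together with Lemma \ref{lem.lin}, this gives a full comparison of concentrations for the potentials: $Gu(t)\prec\wt Gv(t)$.

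\subsection{Necessity of the conditions}

We treat the two problems together, with $\wt A=A$. Given a bounded $u_0$ with compact support in $\Omega$, we use one of the following two notations.
\begin{itemize}
\item Parabolic case: $u(t)$ solves \eqref{P} with $f=0$, and $w(t)=t^{-1}\int_0^tA(u)\,ds$.
\item Elliptic case: $u(t)$ solves \eqref{E} with $h=t$ and $f=u_0$, and $w(t)=A(u(t))$.
\end{itemize}
The functions $v(t)$ and $\wt w(t)$ are defined in the same way from $v_0=u_0^\#$. In the elliptic case, varying $h$ amounts, by dilation, to fixing $h=1$ and varying the size of the domain.

\begin{theorem}\label{thm.nec}
Let $\Omega$ be a ball centred at the origin, or $\RN$. Each inequality below is understood to hold for all such $u_0$ and all $t>0$.

\noindent{\rm(i)} $u(t)\prec v(t)$ if and only if $A$ is linear.

\noindent{\rm(ii)} $w(t)\prec\wt w(t)$ if and only if $A$ is convex.

\noindent{\rm(iii)} If $\Omega$ is a ball, $\|u(t)\|_1\le\|v(t)\|_1$ if and only if $A$ is concave.

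\noindent{\rm(iv)} $\|u(t)\|_\infty\le\|v(t)\|_\infty$ if and only if $A$ is convex in the elliptic case, and linear in the parabolic case.
\end{theorem}

\begin{proof}
Sufficiency follows from Theorems \ref{thm.ell} and \ref{thm.par} and, for linear $A$, from Lemma \ref{lem.lin} and its iterates. We prove necessity, leaving the last assertion of (iv) to Subsection \ref{sec.sup}.

{\sc Step 1: mixed pairs.} Call $(u_0,v_0)$ a \emph{mixed pair} if $u_0$ is the weak limit of functions $u_{0,n}$, supported in a fixed compact subset of $\Omega$, with $u_{0,n}^\#=v_0$. Each of the four inequalities, if valid for all data, extends to mixed pairs. In a ball this follows from Lemma \ref{lem.stab} and weak lower semicontinuity. In $\RN$ we apply the same argument to the solutions in $B_R$ with data $u_{0,n}$, which lie below those in $\RN$, and then let $R\to\infty$.

{\sc Step 2: the data.} Fix $0\le a<b$ and $0<r<R$ with $\overline{B_R}\subset\Omega$. Let $v_0=b$ in $B_r$, $v_0=a$ in $B_R\setminus B_r$, and $v_0=0$ elsewhere. Let $E$ be the centred annulus with $|E\cap B_r|=|E\setminus B_r|=\delta$, where $\delta$ is small. Put $u_0=(a+b)/2$ in $E$ and $u_0=v_0$ elsewhere. By Appendix I, $(u_0,v_0)$ is a mixed pair, and $\int u_0=\int v_0$.

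If $k$ is radial and continuous near $|x|=r$, then as $\delta\to0$
\begin{equation}\label{second}
\la A(u_0)-A(v_0),k\ra=\delta\big(k(r)D+o(1)\big),\qquad D=2A\Big(\frac{a+b}2\Big)-A(a)-A(b).
\end{equation}
The function $A$ is convex if $D\le0$ for all $a,b$, and concave if $D\ge0$ for all $a,b$.

For $\zeta\in C_c^\infty(\Omega)$ we have
\begin{equation}\label{test}
\la u(t),\zeta\ra=\la u_0,\zeta\ra-t\la w(t),L\zeta\ra .
\end{equation}
Since $\|u(t)\|_2\le\|u_0\|_2$, it follows that $u(t)\to u_0$ in $L^2$ as $t\to0$. Hence $w(t)\to A(u_0)$ boundedly and locally in measure. The same holds for $v$ and $\wt w$.

{\sc Step 3: proof of (i) and (ii).} Let $\zeta\in C_c^\infty(\Omega)$ be rearranged and constant near $\overline E$, so that $\la u_0,\zeta\ra=\la v_0,\zeta\ra$. If $u(t)\prec v(t)$, then \eqref{test} gives, as $t\to0$,
\[
\la A(u_0)-A(v_0),L\zeta\ra\ge0 .
\]
If $\zeta=1$ near $\overline{B_R}$, then $L\zeta>0$ on $\overline E$, and \eqref{second} gives $D\ge0$. If $\zeta\not\equiv0$ is supported in $B_{r/2}$, then $L\zeta<0$ on $\overline E$, and $D\le0$. Thus $A$ is linear.

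If instead $w(t)\prec\wt w(t)$, letting $t\to0$ gives $\int A(u_0)\le\int A(v_0)$. Hence $D\le0$.

{\sc Step 4: proof of (iii).} Let $\kappa(x)=\int_{\Omega^c}K(x-y)\,dy$, and let $\zeta\in C_c^\infty(\Omega)$ be rearranged with $\zeta=1$ near $\overline{B_R}$. As $\wt w$ and $\zeta$ are both rearranged, the contribution of $\Omega\times\Omega$ to $\mathcal E(\wt w,\zeta)$ is nonnegative. Therefore $\la\wt w,L\zeta\ra\ge\la\kappa\wt w,\zeta\ra$. Letting $\zeta\uparrow1$ in \eqref{test} for $v$, and then using Fatou's lemma as $t\to0$, we get
\[
\int v(t)\le\int v_0-t\la A(v_0),\kappa\ra+o(t).
\]
On the other hand, for fixed $\zeta$,
\[
\int u(t)\ge\la u(t),\zeta\ra=\int u_0-t\la A(u_0),L\zeta\ra+o(t).
\]
The mass inequality thus implies $\la A(u_0),L\zeta\ra\ge\la A(v_0),\kappa\ra$. As $\zeta\uparrow1$, we have $L\zeta\downarrow\kappa$ on $B_R$. Hence $\la A(u_0)-A(v_0),\kappa\ra\ge0$, and $D\ge0$.

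{\sc Step 5: convexity in (iv).} Put $I(\varphi)=\int K\,(A(b)-A(\varphi))$, which is finite for $\varphi=u_0$ and $\varphi=v_0$. Let $\zeta$ be a rearranged mollifier with small support. By \eqref{test},
\[
\la v(t),\zeta\ra=b-t\int K(y)\big[(\zeta*\wt w)(0)-(\zeta*\wt w)(y)\big]dy ,
\]
and the integrand is nonnegative. We apply Fatou's lemma twice, first as $\zeta$ tends to the Dirac mass and then as $t\to0$. This gives
\[
\|v(t)\|_\infty\le b-t\int K(y)\big[\|\wt w(t)\|_\infty-\wt w(y,t)\big]dy\le b-tI(v_0)+o(t).
\]
For fixed $\zeta$ we also have $\|u(t)\|_\infty\ge b-t\la A(u_0),L\zeta\ra+o(t)$. Moreover $\la A(u_0),L\zeta\ra\to I(u_0)$ as $\zeta$ concentrates. The sup norm inequality therefore forces $I(u_0)\ge I(v_0)$. By \eqref{second} with $k=K$, we get $D\le0$.
\end{proof}

\begin{remark}\label{rem.VV}
Part (i) contradicts the theorem of \cite{VV1} for concave $A$ in $\RN$, restated in \cite[Theorem 2.1 and Corollary 2.2]{VV2}, whenever $A$ is not linear. Step 3 shows the reason. For strictly concave $A$, spreading the mass that lies outside a ball increases $\int A(u)$, and so can increase the mass that jumps into the ball.

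The underlying elliptic statement can also be tested directly. It asserts both $u\prec v$ and $A(u)\prec A(v)$. Take $A$ strictly concave with $A'$ between two positive constants. Then mass is conserved, so $u\prec v$ implies $\int A(u)\ge\int A(v)$, with equality only if $u^\#=v$. The two assertions together would give $u^\#=v$ for every $f$, which is impossible.
\end{remark}

\subsection{The sup norm in the parabolic case}\label{sec.sup}

We complete the proof of Theorem \ref{thm.nec}(iv). The obstruction for convex $A$ appears at large times: a concentrated datum initially sends more mass far away, and that mass is later missing at the centre.

\begin{proof}[End of the proof of Theorem \ref{thm.nec}]
Assume the parabolic sup norm inequality. If it holds in one ball, then it holds in all balls by scaling, and in $\RN$ by passage to the limit. So let $\Omega=\RN$.

We know that $A$ is convex. Suppose that it is not affine on some interval $[c,c+b]$ with $c>0$, and put $\Phi(z)=A(c+z)-A(c)$. Primes denote right derivatives. After rescaling time, $\Phi'(0)=1$. Then $\Phi(z)\ge z$, with strict inequality near $z=b$. Let $\wt z$ solve $\partial_t\wt z+L\Phi(\wt z)=0$ with datum $b1_{B_1}$. Set $\mu=b|B_1|$ and $H(t)=\|\wt z(t)\|_\infty$.

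{\sc Step 1.} \emph{Let $z$ solve the same equation with a compactly supported datum $z_0$, where $0\le z_0\le b$ and $\int z_0=\mu$. Then $\|z(t)\|_\infty\le H(t)$ for a.e.\ $t$.}

For large $R$, the functions $c1_{B_R}+z_0$ and $c1_{B_R}+b1_{B_1}$ form a mixed pair. The corresponding solutions $u_R,v_R$ for $A$ satisfy $u_R\le c+z$ and $v_R\le c+\wt z$. Hence $\|u_R(t)\|_\infty\le c+H(t)$. Since $A$ is locally Lipschitz, Lemma \ref{lem.clock} applied to $c+z-u_R$ gives
\[
0\le\int_0^t\big(A(c+z)-A(u_R)\big)\le\int_0^{Ct}\hk_s*(c1_{B_R^c})\,ds\longrightarrow0\qquad\text{as }R\to\infty .
\]
Thus $u_R\uparrow c+z$ a.e., and the claim follows.

{\sc Step 2: large times.} Let $\gamma=N/\sigma$, so that $\hk_s\le\hk_s(0)=\hk_1(0)s^{-\gamma}$, and let $S(t)=\int_0^t\Phi'(H)$. Suppose that $z_1\ge z_2$ are solutions for $\Phi$ that are bounded by $H(t)$, with initial difference $y_0\in L^1$. Lemma \ref{lem.clock} gives
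\begin{equation}\label{squeeze}
\int_0^t\hk_s*y_0\,ds\le\int_0^t\big(\Phi(z_1)-\Phi(z_2)\big)\le\int_0^{S(t)}\hk_s*y_0\,ds .
\end{equation}
Take $z_1=\wt z$, which is rearranged, and $z_2=0$, and let $x\to0$. As $S(t)\le Ct$, we find $\int_0^t\Phi(H)=o(t)$. Since $H$ is nonincreasing, $H(t)\to0$, and hence $S(t)/t\to1$.

It now follows from \eqref{squeeze} that, for fixed $\lambda>1$ and $T\to\infty$,
\begin{equation}\label{response}
\int_T^{\lambda T}\big(\Phi(z_1)-\Phi(z_2)\big)dt=\int_T^{\lambda T}\hk_s*y_0\,ds+o(T^{1-\gamma})\|y_0\|_1 ,
\end{equation}
uniformly in $x$ and in $z_1,z_2$. In particular, $\int_T^{\lambda T}\Phi(H)\sim\mu\int_T^{\lambda T}\hk_s(0)\,ds$ for every $\lambda>1$. By monotonicity, $\Phi(H(t))\sim\mu\hk_t(0)$. With $q=\hk_1(0)-\hk_2(0)>0$, we conclude that
\begin{equation}\label{shift}
\int_T^{2T}\big[\Phi(H(t))-\Phi(H(t+1))\big]dt=T^{-\gamma}\big(\mu q+o(1)\big).
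\end{equation}

{\sc Step 3: moving the tail inwards.} Let $W=\int_0^1\Phi(\wt z)\,dt$. Since $W\in L^1$, the identity $\wt z(1)=b1_{B_1}-LW$ may be tested with smooth bounded functions having bounded derivatives. For the same reason, $\wt z$ conserves mass. As $\Phi(z)>z$ near $z=b$, we have
\[
\mu_1:=\int W>\mu .
\]
Fix a rearranged $\zeta\in C_c^\infty$ equal to $1$ near $0$. Fix also a bounded probability density $\chi$ with compact support in $\RN\setminus\{0\}$. With $\ell=T^{1/\sigma}$, define
\[
y^-(x)=\wt z(x,1)\big(1-\zeta(x/\ell)\big),\qquad y^+(x)=\|y^-\|_1\,\ell^{-N}\chi(x/\ell).
\]
For every smooth bounded $\varphi$ with bounded derivatives, as $T\to\infty$,
\begin{equation}\label{tail}
T\!\int y^-(x)\varphi(x/\ell)\,dx=-\int W(x)\,L[(1-\zeta)\varphi](x/\ell)\,dx\longrightarrow\mu_1\!\int K(1-\zeta)\varphi .
\end{equation}
The equality holds for large $T$. In particular, $\|y^\pm\|_1=O(1/T)$.

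The function $z_0=\wt z(1)-y^-+y^+$ has compact support and mass $\mu$. For large $T$ it takes values in $[0,b]$, since $y^+$ and $\wt z(1)$ are both $O(\ell^{-N})$ on the support of $y^+$. By Step 1, its solution $z$ is bounded by $H(t)$. The solution $\hat z$ with datum $\wt z(1)-y^-$ lies below both $z$ and $\wt z(\cdot+1)$. We apply \eqref{response} with $\lambda=2$ to these two ordered pairs and subtract:
\[
\int_T^{2T}\big[\Phi(z(t))-\Phi(\wt z(t+1))\big]dt=\int_T^{2T}\hk_s*(y^+-y^-)\,ds+o(T^{-\gamma}).
\]
Now use $z\le H$ and let $x\to0$. If $\Gamma=\int_1^2\hk_s\,ds$, then $\int_T^{2T}\hk_s(x)\,ds=T^{1-\gamma}\Gamma(x/\ell)$. So \eqref{shift} and \eqref{tail} yield
\[
\mu q\ge\mu_1\int K(1-\zeta)\big(\la\chi,\Gamma\ra-\Gamma\big).
\]
Let $\chi$ tend to the Dirac mass at $0$, and then shrink the support of $\zeta$ to $\{0\}$. The integral tends to $\int K(\Gamma(0)-\Gamma)=L\Gamma(0)=q$. Hence $\mu\ge\mu_1$, a contradiction. Thus $A$ is affine on $(0,\infty)$, and so it is linear.
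\end{proof}

\section{Applications: extinction times and best constants}

\subsection{An isoperimetric inequality}

For the solution of \eqref{P} with $f=0$, let $T_e(\Omega,u_0)=\inf\{t:u(t)=0\}\in[0,\infty]$ be the extinction time. It is finite, for example, when $A(u)=u^m$ with $m<1$, $\Omega$ is bounded and smooth, and $u_0$ is bounded \cite{BII}. Theorem \ref{thm.par}(b) with $\phi=1$ gives at once the following result.

\begin{corollary}\label{cor.ext}
If $A$ is concave and $u_0\in L^1(\Omega)$, then
\[
T_e(\Omega,u_0)\le T_e(\Omega^\#,u_0^\#).
\]
\end{corollary}

This is a nonlinear counterpart of the Faber--Krahn inequality. Indeed, when $A(u)=u$ and $u_0$ is the first eigenfunction, the same mass comparison gives $e^{-\lambda_1(\Omega)t}\le Ce^{-\lambda_1(\Omega^\#)t}$. Hence $\lambda_1(\Omega)\ge\lambda_1(\Omega^\#)$.

\subsection{The Barenblatt solution as the worst case}

Let $\Omega=\RN$, $f=0$ and $A(u)=u^m$, with $m>(N-\sigma)_+/N$. Put $\beta=1/(N(m-1)+\sigma)$. By \cite[Theorem 1.1]{V14}, there is a unique solution $U_M$ with datum $M\delta_0$. It has the form
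\[
U_M(x,t)=M^{\sigma\beta}t^{-N\beta}F\big(M^{(1-m)\beta}t^{-\beta}x\big),
\]
where $F$ is positive, bounded, continuous and rearranged, with $\int F=1$. It is the limit of the solutions with mollified data, and so it is nondecreasing in $M$. We write $U=U_1$.

We also use that nontrivial solutions with bounded integrable data are positive and classical for $t>0$ \cite{PQRV,VPQR}. Thus $\partial_tu$ and $Lu^m$ are locally H\"older continuous, and the integral defining $Lu^m$ converges locally uniformly.

\begin{theorem}\label{thm.bar}
{\rm(a)} If $m\le1$, every solution with $\|u_0\|_1=M$ satisfies $u(t)\prec U_M(t)$ for all $t>0$.

\noindent{\rm(b)} If $m>1$ and $1<p\le\infty$, there are a bounded compactly supported $u_0$ and a time $t>0$ such that $\|u(t)\|_p>\|U_M(t)\|_p$, where $M=\|u_0\|_1$.
\end{theorem}

Thus the best constant in the estimate $\|u(t)\|_\infty\le C\|u_0\|_1^{\sigma\beta}t^{-N\beta}$ equals $F(0)$ if $m\le1$, and is strictly larger if $m>1$.

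\begin{proof}[Proof of (a)]
For $m=1$ the claim follows from $u(t)=\hk_t*u_0$. Let $m<1$. We use a maximum principle for the difference of concentrations, as in \cite{VV1,SVV}, together with a special property of $U_M$.

By uniqueness, $\lambda^{\sigma/(1-m)}U_M(\lambda x,t)$ is the Barenblatt solution of mass $M\lambda^{\sigma/(1-m)-N}$. This mass increases with $\lambda$. Therefore
\begin{equation}\label{mono}
|x|^{-\sigma}U_M(x,t)^{m-1}\quad\text{is nonincreasing in }|x| .
\end{equation}
By $L^1$ contraction we may assume that $u_0$ is bounded and compactly supported. Then $u\le\lambda U(x,\lambda^{m-1}t+1)$ for large $\lambda$, so the positive superlevel sets of $u(t)$ are bounded. Fix $M'>M$ and put $V(t)=U_{M'}(t+t_0)$. For small $t_0$ we have $u_0\prec V(0)$. It suffices to prove that
\[
Z(r,t)=\int_{B_r}\big(u^\#(t)-V(t)\big)\le0 ,
\]
and then to let $t_0\to0$ and $M'\to M$.

The function $Z$ is continuous on $[0,\infty]\times[0,T]$. It is nonpositive for $r=0$, for $r=\infty$ and for $t=0$. If it is positive somewhere, then for some $\eta>0$ the function $Z-\eta t$ has a positive maximum at a point $(r,t)$ with $0<r<\infty$ and $t>0$. We work at this time $t$, and let $\ell$ be the value of $V$ on $\partial B_r$.

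Maximality in $r$ gives $u^\#\ge\ell$ in $B_r$ and $u^\#\le\ell$ outside. Choose $E$ with $\{u>\ell\}\subset E\subset\{u\ge\ell\}$ and $|E|=|B_r|$. We have $\int_Eu\le\int_{B_r}u^\#$ at all times, with equality at time $t$. Maximality in $t$ therefore gives
\begin{equation}\label{eta}
\eta\le\int_E\partial_tu-\int_{B_r}\partial_tV=\int_{B_r}LV^m-\int_ELu^m .
\end{equation}
For rearranged $\varphi$, put
\[
Q(\varphi)=\int_{B_r}\int_{B_r^c}K(x-y)(\varphi(x)-\varphi(y))\,dy\,dx .
\]
Let $J=\min(K,n)$ and $\varphi=(u^\#)^m$. By Riesz's inequality,
\[
\int_E\big(\|J\|_1u^m-J*u^m\big)\ge\int_{B_r}\big(\|J\|_1\varphi-J*\varphi\big)=\int_{B_r}\int_{B_r^c}J(x-y)(\varphi(x)-\varphi(y)).
\]
As $n\to\infty$ we get $\int_ELu^m\ge Q((u^\#)^m)$. In the same way $\int_{B_r}LV^m=Q(V^m)$. In particular, both values of $Q$ are finite.

Set $k_1(x)=\int_{B_r^c}K(x-y)\,dy$ in $B_r$, and $k_2(y)=\int_{B_r}K(x-y)\,dx$ outside. For both functions under consideration,
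\[
Q(\varphi)=\int_{B_r}(\varphi-\ell^m)k_1+\int_{B_r^c}(\ell^m-\varphi)k_2,
\]
with nonnegative integrands. We use the concavity of $s^m$, linearizing at $u^\#$ inside the ball and at $V$ outside. Then \eqref{eta} becomes
\begin{equation}\label{two}
\eta\le m\int_{B_r}(u^\#)^{m-1}k_1\,(V-u^\#)+m\int_{B_r^c}V^{m-1}k_2\,(u^\#-V).
\end{equation}
The weight $(u^\#)^{m-1}k_1$ is nondecreasing in $|x|$. For a unit vector $e$, the function $|y|^\sigma k_2(y)=\int_{B_{r/|y|}}K(x-e)\,dx$ decreases with $|y|$. By \eqref{mono}, the weight $V^{m-1}k_2$ is therefore nonincreasing in $|y|$.

Both integrals in \eqref{two} converge absolutely. Indeed, $|u^\#-V|\le C|(u^\#)^m-V^m|$ in $B_{2r}$, and the second weight is bounded outside $B_{2r}$. Each superlevel set of either weight is an annulus between the radius $r$ and some other radius $\varrho$. The integral over it of $V-u^\#$ in the first case, and of $u^\#-V$ in the second, equals $Z(\varrho,t)-Z(r,t)\le0$. By the layer-cake formula, the right side of \eqref{two} is nonpositive. This contradicts $\eta>0$.
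\end{proof}

\begin{proof}[Proof of (b)]
Let $R>1$ and $0<\tau<1$. Put $\bar u(t)=U(t+\tau)$, and let $u\le\bar u$ be the solution with datum $U(\tau)1_{B_R}$. Its mass is $1-\nu$, where $\nu=\int_{B_R^c}U(\tau)$.

Fix $R$, and take a rearranged $\zeta\in C_c^\infty$ with $\zeta=1$ on $B_R$. Then $L\zeta(0)>0$, and as $\tau\to0$
\[
\nu\ge\int_0^\tau\la U^m,L\zeta\ra\,dt=\int_0^\tau t^{\sigma\beta-1}\int F^m(\xi)\,L\zeta(t^\beta\xi)\,d\xi\,dt\sim c_R\tau^{\sigma\beta},
\]
with $c_R>0$. Since $m>1$, we have $\sigma\beta<1$. Thus $\nu\to0$ and $\tau=o(\nu)$.

We have $\bar u^m-u^m\le m\|\bar u(t)\|_\infty^{m-1}(\bar u-u)$, and $\|\bar u(t)\|_\infty^{m-1}\le Ct^{\sigma\beta-1}$ is integrable at $t=0$. Also $\hk_s(x)\le C|x|^{-N}$, because $\hk_s$ is a rearranged probability density. Lemma \ref{lem.clock} now gives
\begin{equation}\label{far}
\int_0^2(\bar u^m-u^m)\,dt\le C\nu R^{-N}\qquad\text{in }B_{R/2},
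\end{equation}
with $C$ independent of $\tau$ and $R$.

Let $\mathcal N(u)=\int_1^2\|u\|_p^p\,dt$ if $p<\infty$, and $\mathcal N(u)=\int_1^2\|u\|_\infty^m\,dt$ if $p=\infty$. We claim that
\begin{equation}\label{loss}
\mathcal N(\bar u)-\mathcal N(u)\le\omega(R)\,\nu,
\end{equation}
where $\omega$ does not depend on $\tau$ and $\omega(R)\to0$ as $R\to\infty$. For $p=\infty$, let $x\to0$ in \eqref{far}. For $p<\infty$, use $\bar u^p-u^p\le p\,\bar u^{p-1}(\bar u-u)$. On a fixed ball $B_\varrho$, and for $1\le t\le2$, this is at most $C_\varrho(\bar u^m-u^m)$, so \eqref{far} applies. Outside $B_\varrho$, the factor $\bar u^{p-1}$ is uniformly small for large $\varrho$, while $\int(\bar u-u)\le\nu$. This proves \eqref{loss}.

By self-similarity, $\mathcal N(\bar u)=\mathcal N(U)-O(\tau)$, and $\mathcal N(U_M)=M^d\mathcal N(U)$ for some $d>0$. Hence, for fixed $R$,
\[
\mathcal N(u)-\mathcal N(U_{1-\nu})\ge\big(d\,\mathcal N(U)-\omega(R)+o(1)\big)\nu\qquad\text{as }\tau\to0.
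\]
This is positive if we first take $R$ large and then $\tau$ small. So $\|u(t)\|_p>\|U_{1-\nu}(t)\|_p$ for some $t\in[1,2]$.
\end{proof}

\section{Appendices}

\noindent{\bf I. Rearrangements.} We refer to \cite{LL,ALT} for the following facts. Let $f\ge0$, and let $g$ be rearranged. The relation $f\prec g$ means that $\int_Ef\le\int_{E^\#}g$ for every $E$ of finite measure, so it is stable under sums and integrals. It is equivalent to $\la f^\#,\phi\ra\le\la g,\phi\ra$ for all bounded rearranged $\phi$. For integrable functions, it is also equivalent to $\int(f-\lambda)_+\le\int(g-\lambda)_+$ for all $\lambda\ge0$.

The map $f\mapsto f^\#$ is an $L^1$ contraction. It commutes with increasing limits and with continuous nondecreasing functions that vanish at $0$. For bounded rearranged $\phi$, we have $\la f,\phi\ra\le\la f^\#,\phi\ra$. The functional $f\mapsto\la f^\#,\phi\ra$ is convex and continuous, and hence weakly lower semicontinuous.

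If $J\in L^1$ is rearranged, convolution with $J$ preserves rearranged functions. Riesz's inequality gives $\int_EJ*f\le\int_{E^\#}J*f^\#$. Consequently $f\prec g$ implies $J*f\prec J*g$.

Finally, suppose that $0\le\vartheta\le1$ and that $\vartheta$ vanishes outside a bounded set $E$. Then there are sets $E_n\subset E$ with $|E_n|=\int\vartheta$ and $1_{E_n}\rightharpoonup\vartheta$. It suffices to choose, in each cube $\mathcal Q$ of a fine grid, a subset of $E\cap\mathcal Q$ of measure $\int_{\mathcal Q}\vartheta$. This produces the mixed pairs of Section 5.

\medskip
\noindent{\bf II. The linear comparison.} The next result is known \cite{SVV,FV,FPV}. We include a short proof that needs no regularity of $\Omega$.

\begin{lemma}\label{lem.lin}
Let $\Omega$ be bounded, let $f,g$ be bounded, and let $g$ be rearranged on $\Omega^\#$. Then $\wt Pg$ is rearranged, and $f\prec g$ implies $Pf\prec\wt Pg$.
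\end{lemma}

\begin{proof}
Replace $K$ by $J=\min(K,n)$. The corresponding resolvent of $f$ is the limit of the iterates, starting from $0$, of the strict contraction
\[
w\longmapsto(1+\ve\|J\|_1)^{-1}\,1_\Omega\,(f+\ve J*w).
\]
By Appendix I, both conclusions hold at each step. As $n\to\infty$ the quadratic forms increase to $\mathcal E$, so the resolvents converge strongly in $L^2$ \cite{Si}.
\end{proof}

\noindent{\bf III. A change of time.} The following lemma applies to the difference $y$ of two solutions in $\RN$, with $\partial_tY$ equal to the difference of the corresponding values of $A$.

\begin{lemma}\label{lem.clock}
Let $y_0$, $y$ and $\partial_tY$ be bounded, with $Y(0)=0$ and $y(t)=y_0-LY(t)$ in the sense of distributions in $\RN$. Let $a(t)\ge0$ be bounded, and put $S(t)=\int_0^ta$. If $\partial_tY\le ay$, then
\[
Y(t)\le\int_0^{S(t)}\hk_s*y_0\,ds .
\]
If $\partial_tY\ge ay$, the reverse inequality holds.
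\end{lemma}

\begin{proof}
Take $0\le\zeta\in C_c^\infty$ and put $\phi(\tau)=\hk_{S(t)-S(\tau)}*\zeta$. This is an admissible test function, since it belongs to $W^{2,1}(\RN)$ and $L$ maps that space continuously into $L^1$. As $\partial_\tau\phi=aL\phi$, we have in the first case
\[
\frac d{d\tau}\la Y,\phi\ra=\la\partial_\tau Y,\phi\ra+a\la y_0-y,\phi\ra\le a\la y_0,\phi\ra .
\]
Integration over $(0,t)$ gives the claim. The second case follows by changing signs.
\end{proof}

\section{Comments and extensions}

\noindent$\bullet$ On bounded domains, the proofs of Theorems \ref{thm.ell} and \ref{thm.par} use only three properties of the operators: self-adjointness with compact inverse, sub-Markovian resolvents, and Lemma \ref{lem.lin}. They therefore transfer a linear comparison theorem to the nonlinear equations for any pair of operators with these properties. For linear theorems concerning the spectral fractional Laplacian and general kernels, see \cite{dBV,VV1,FPV}.

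\medskip
\noindent$\bullet$ Theorem \ref{thm.nec} classifies the comparison of $L^p$ norms for $p=1$ and $p=\infty$. We have not classified it for a fixed $1<p<\infty$. We have also not determined the equality cases in Corollary \ref{cor.ext}, or the value of the best smoothing constant for $m>1$.

\medskip
\noindent$\bullet$ Results that were deduced from the concave case of \eqref{conc} need new proofs. Theorem \ref{thm.bar}(a) supplies one for the best constants with integrable data. Corollary \ref{cor.ext}, which includes $\Omega=\RN$, supplies one for the comparison of extinction times. We have not examined the smoothing estimates for data in Marcinkiewicz spaces in \cite{VV2,BPQ}.

{\small
\begin{thebibliography}{99}
\bibitem{ALT} A. Alvino, G. Trombetti, P.-L. Lions, On optimization problems with prescribed rearrangements, Nonlinear Anal. 13 (1989), 185--220.
\bibitem{Ba} C. Bandle, On symmetrizations in parabolic equations, J. Analyse Math. 30 (1976), 98--112.
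\bibitem{BBR} A. E. Berger, H. Brezis, J. C. W. Rogers, A numerical method for solving the problem $u_t-\Delta f(u)=0$, RAIRO Anal. Num\'er. 13 (1979), 297--312.
\bibitem{BII} M. Bonforte, P. Ibarrondo, M. Ispizua, The Cauchy--Dirichlet problem for singular nonlocal diffusions on bounded domains, arXiv:2203.12545.
\bibitem{BV} M. Bonforte, J. L. V\'azquez, Fractional nonlinear degenerate diffusion equations on bounded domains, Part I, Nonlinear Anal. 131 (2016), 363--398.
\bibitem{BPQ} M.-E.-M. Boudaoud, A. de Pablo, F. Quir\'os, Fractional very fast diffusion equations in Lebesgue spaces: uniqueness and smoothing effects, arXiv:2609.12703.
\bibitem{BS} H. Brezis, W. A. Strauss, Semi-linear second-order elliptic equations in $L^1$, J. Math. Soc. Japan 25 (1973), 565--590.
\bibitem{CL} M. G. Crandall, T. M. Liggett, Generation of semi-groups of nonlinear transformations on general Banach spaces, Amer. J. Math. 93 (1971), 265--298.
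\bibitem{CP} M. G. Crandall, M. Pierre, Regularizing effects for $u_t+A\varphi(u)=0$ in $L^1$, J. Funct. Anal. 45 (1982), 194--212.
\bibitem{PQRV} A. de Pablo, F. Quir\'os, A. Rodr\'iguez, J. L. V\'azquez, A general fractional porous medium equation, Comm. Pure Appl. Math. 65 (2012), 1242--1284.
\bibitem{dTEJ} F. del Teso, J. Endal, E. R. Jakobsen, Uniqueness and properties of distributional solutions of nonlocal equations of porous medium type, Adv. Math. 305 (2017), 78--143.
\bibitem{dBV} G. di Blasio, B. Volzone, Comparison and regularity results for the fractional Laplacian via symmetrization methods, J. Differential Equations 253 (2012), 2593--2615.
\bibitem{FPV} V. Ferone, G. Piscitelli, B. Volzone, Symmetrization results for general nonlocal linear elliptic and parabolic problems, arXiv:2311.00632.
\bibitem{FV} V. Ferone, B. Volzone, Symmetrization for fractional elliptic problems: a direct approach, Arch. Ration. Mech. Anal. 239 (2021), 1733--1770.
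\bibitem{Ga} G. Galiano, Symmetrization in nonlocal diffusion problems, arXiv:2208.14735.
\bibitem{LL} E. H. Lieb, M. Loss, \emph{Analysis}, 2nd ed., Amer. Math. Soc., 2001.
\bibitem{Si} B. Simon, A canonical decomposition for quadratic forms with applications to monotone convergence theorems, J. Funct. Anal. 28 (1978), 377--385.
\bibitem{SVV} Y. Sire, J. L. V\'azquez, B. Volzone, Symmetrization for fractional elliptic and parabolic equations and an isoperimetric application, arXiv:1506.07199.
\bibitem{Ta} G. Talenti, Elliptic equations and rearrangements, Ann. Scuola Norm. Sup. Pisa (4) 3 (1976), 697--718.
\bibitem{V82} J. L. V\'azquez, Sym\'etrisation pour $u_t=\Delta\varphi(u)$ et applications, C. R. Acad. Sci. Paris S\'er. I 295 (1982), 71--74.
\bibitem{V14} J. L. V\'azquez, Barenblatt solutions and asymptotic behaviour for a nonlinear fractional heat equation of porous medium type, J. Eur. Math. Soc. 16 (2014), 769--803.
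\bibitem{VPQR} J. L. V\'azquez, A. de Pablo, F. Quir\'os, A. Rodr\'iguez, Classical solutions and higher regularity for nonlinear fractional diffusion equations, J. Eur. Math. Soc. 19 (2017), 1949--1975.
\bibitem{VV1} J. L. V\'azquez, B. Volzone, Symmetrization for linear and nonlinear fractional parabolic equations of porous medium type, J. Math. Pures Appl. 101 (2014), 553--582; arXiv:1303.2970.
\bibitem{VV2} J. L. V\'azquez, B. Volzone, Optimal estimates for fractional fast diffusion equations, J. Math. Pures Appl. 103 (2015), 535--556. Theorem numbers refer to arXiv:1310.3218.
\end{thebibliography}
}

\noindent\emph{Mathematics Subject Classification.} 35B45, 35B51, 35R11, 35K55.

\noindent\emph{Keywords.} Symmetrization, fractional Laplacian, nonlinear diffusion, extinction time, Barenblatt solution.

\end{document}
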